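\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\av}{{\rm Avg}}
\newcommand{\sd}{\operatorname{sd}}

\title[Composition with a bi-Lipschitz map in every dimension]{Sharp constants in every dimension for composition with a bi-Lipschitz map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, up to absolute factors, the largest norm on ${\rm BMO}(\R^d)$ of composition with an $L$-bi-Lipschitz measure-preserving map. For all $d\geq2$ and $L\geq 2$ it is $\sqrt d\,\log(1+Ld^{-1/4})$. Without measure preservation it is $d\log L$. We also find the sharp constants for H\"older spaces, the Hardy space and Carleson measures, and apply them to transport equations. The main tool is a dimension-free bound for Gaussian oscillations by oscillations on balls. It also shows that the John--Nirenberg exponent for balls does not decay with the dimension.
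\end{abstract}
\maketitle

For $d\geq 2$ and $L\geq2$, let $\LL(d,L)$ be the set of bijections $\phi$ of $\R^d$ such that $\phi$ and $\phi^{-1}$ are $L$-Lipschitz. Let $\LL_0(d,L)$ consist of those which preserve Lebesgue measure. For $1\leq p<\infty$, $0\leq a\leq1$ and real $f\in L^1_{\rm loc}$, put
$$\|f\|_{p,a}=\sup_B\Big(\frac{\sqrt d}{r_B}\Big)^a\inf_{c\in\R}\big(\av_B|f-c|^p\big)^{1/p},$$
where $B$ runs over the Euclidean balls and $r_B$ is the radius. This is a BMO seminorm if $a=0$ and a H\"older (Campanato) seminorm if $a>0$. We write $\|C_\phi\|_{p,a}$ for the corresponding operator norm of $C_\phi f=f\circ\phi$. The factor $d^{a/2}$ has no effect on this operator norm, and taking $c=\av_Bf$ changes it by a factor at most $2$. For a function $\beta$ on $\R^+\times\R^d$, put
$$d\mu_\beta=|\beta|^2\,\frac{dt\,dx}t,\qquad \|\mu\|_\CC=\sup_B\frac{\mu((0,r_B]\times B)}{|B|},\qquad \beta^\phi(t,x)=\beta(t,\phi(x)).$$

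Bernicot and Keraani \cite[Theorem 1]{BK} proved that, for $\phi\in\LL_0(d,L)$, composition costs at most $\log L$ on BMO, $L^a$ on the H\"older spaces, and $\log L$ on the Carleson measures $\mu_\beta$ with $\beta$ bounded. Each bound carries an unspecified factor depending on $d$. (They use a constant $K_\phi\geq2$ for which $\phi\in\LL(d,K_\phi)$, and $K_\phi\leq 2L$ on $\LL(d,L)$.)

What are the true constants, and how much does measure preservation contribute to them? In a fixed dimension it contributes nothing to the growth on BMO, since the John--Nirenberg inequality gives $\log L$ for every bi-Lipschitz map. Its effect lies in the dependence on $d$, which we determine jointly with the dependence on $L$ and $a$.

Throughout, \emph{the constants in $\lesssim$ and $\simeq$ are absolute}, and those in $\simeq_p$ depend only on $p$.

\begin{Theo}\label{main}
Let $d\geq2$, $L\geq2$ and $1\leq p<\infty$.
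\begin{itemize}
\item \textsc{BMO functions.} We have
\begin{align}
\sup_{\phi\in\LL_0(d,L)}\|C_\phi\|_{p,0}&\simeq_p\sqrt d\,\log\Big(1+\frac L{d^{1/4}}\Big),\label{eq:bmo}\\
\sup_{\phi\in\LL(d,L)}\|C_\phi\|_{p,0}&\simeq_p d\log L.\label{eq:general}
\end{align}
\item \textsc{H\"older functions.} Uniformly in $0<a\leq1$,
\begin{equation}\label{eq:holder}
\sup_{\phi\in\LL_0(d,L)}\|C_\phi\|_{p,a}\simeq_p d^{\frac{2-a}4}\,\frac{(1+Ld^{-1/4})^a-1}a.
\end{equation}
\item \textsc{Carleson measures.} For every $\phi\in\LL_0(d,L)$,
\begin{equation}\label{eq:carl}
\|\mu_{\beta^\phi}\|_\CC\leq e\,\|\mu_\beta\|_\CC+\log(dL)\,\|\beta\|_\infty^2 .
\end{equation}
The supremum of the left side over $\phi\in\LL_0(d,L)$, $\|\mu_\beta\|_\CC\leq1$ and $\|\beta\|_\infty\leq1$ is $\simeq\log(dL)$.
\end{itemize}
\end{Theo}

Thus the best constant in front of $\log K_\phi$ in the BMO inequality of \cite{BK} has order $\sqrt d$. For fixed $L$ the norm is smaller still: it has order $d^{1/4}$ for measure-preserving maps, against $d$ for general maps. The extremal maps in \eqref{eq:bmo} are linear when $L\geq 2d^{1/4}$. Below this threshold we use a high-dimensional cellular flow.

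The upper bounds apply to every bi-Lipschitz map of the stated kind, since one may always increase $L$. We do not determine the behaviour when $L\to1$ and $d\to\infty$ together, nor the optimal dependence on $p$.

Give $H^1$ the atomic norm, an atom being a function of mean zero, supported in a ball $B$ and bounded by $|B|^{-1}$. The dual norm is exactly $\|\cdot\|_{1,0}$. For $\phi\in\LL_0(d,L)$ the operator $C_\phi$ is bounded on $H^1$ by \cite{BK}, and its adjoint is $C_{\phi^{-1}}$. Hence \eqref{eq:bmo} gives the following.

\begin{Coro}
The supremum of $\|C_\phi\|_{H^1\to H^1}$ over $\phi\in\LL_0(d,L)$ is $\simeq\sqrt d\,\log(1+Ld^{-1/4})$.
\end{Coro}

Logarithmic composition estimates are used for transport equations, as in Vishik's work on Besov spaces \cite{V}; we return to this in the last section. The maps preserving BMO have been studied by Reimann \cite{R}, Gotoh \cite{G}, Kinnunen, Korte, Marola and Shanmugalingam \cite{KKMS}, and recently Wen and Zhou \cite{WZ}. Bernicot, Elgindi and Keraani \cite{BEK} refined the BMO bound of \cite{BK} to $1+c(d)\log L$, valid down to $L=1$. These works do not track the dimension.

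The dependence of the John--Nirenberg inequality on $d$ was studied for cubes in \cite{W,CSS}. For balls, the best result we know is due to Slavin and Zatitskii \cite{SZ}. They bound the heat-kernel BMO norm by $C\sqrt d\,\|f\|_{2,0}$ and deduce a John--Nirenberg exponent $\gtrsim d^{-1/2}$. Together with a comparison of volumes, this gives $\|C_\phi\|_{2,0}\lesssim d^{3/2}\log L$. We follow them in passing to Gaussian averages. They suspected that their factor $\sqrt d$ was sharp, and our first step is to remove it.

\section{A Gaussian lemma}

Let $Z$ be a standard Gaussian vector, whose dimension will be clear from the context, and let $\sd$ denote standard deviation. Put
$$G_sf(x)=\E f(x+sZ),\qquad [f]_a=\sup_{x,\ s>0}\ s^{-a}\inf_{c\in\R}\E|f(x+sZ)-c|.$$
The seminorm $[f]_a$ does not change if we add variables on which $f$ does not depend. We write $\omega_n$ for the volume of the unit ball of $\R^n$. By Stirling's formula, $\omega_n\simeq(n+1)^{-1/2}(2\pi e/n)^{n/2}$, with $\omega_0=1$.

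\begin{Lemm}\label{gauss}
Let $0\leq a\leq1$.
\begin{itemize}
\item[(i)] $[f]_a\lesssim\|f\|_{1,a}$.
\item[(ii)] There is an absolute constant $C_0$ such that, for all $x$ and $s$,
$$\E\exp\Big(\frac{|f(x+sZ)-G_sf(x)|}{C_0s^a[f]_a}\Big)\leq2.$$
\item[(iii)] If $\Psi\geq0$ depends on only $n$ of the $d$ coordinates, then
$$\av_{B(x,s\sqrt d)}\Psi\lesssim\sqrt{\frac d{d-n+1}}\ G_s\Psi(x).$$
\end{itemize}
\end{Lemm}

The new part is (i). Part (ii) is the John--Nirenberg inequality for continuous martingales \cite{K}; see also \cite{SZ}. Part (iii) is a computation in the manner of \cite{DF}, and is in \cite[Proposition 4.2]{SZ} when $n=d$.

\begin{proof}
(i) By translation and dilation, it suffices to find $c$ with $\E|f(Z)-c|\lesssim1$ when $\|f\|_{1,a}=1$. The idea is to reduce to a radial function, and then to test that function on balls whose boundary passes through the origin.

Let $g$ be the average of $f\circ O$ over the orthogonal matrices $O$. Then
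\begin{equation}\label{eq:rad}
\av_B|g-\av_Bg|\leq2(r_B/\sqrt d)^a
\end{equation}
for every ball, and $f$ and $g$ have the same averages on the balls $B_r=B(0,r)$. Recall that $Z$ has the law of $RU$, where $U$ is uniform in $B_1$ and $R^2$ is an independent $\chi^2_{d+2}$ variable. Therefore
\begin{align*}
\E|f(Z)-c|&\leq\E\,\av_{B_R}|f-\av_{B_R}f|+\E|\av_{B_R}g-c|\\
&\leq 2\,\E(R/\sqrt d)^a+\E|g(Z)-c|.
\end{align*}
The first term is $\lesssim1$, so it remains to treat $g$.

Put $\delta=d^{-1/2}$. We claim that for $\Psi\geq0$,
\begin{equation}\label{eq:offcentre}
\av_{B(e_1,1)}\Psi(|x|^2/2)\gtrsim\frac1\delta\int_{1-\delta}^{1+\delta}\Psi(u)\,du.
\end{equation}
Write $x=(x_1,x')$ and fix $x'$ with $|x'|^2=1-h^2$, $h\geq\delta$. As $x_1$ runs over $[1-h,1+h]$, so does $u=|x|^2/2$, and $du=x_1dx_1\leq2\,dx_1$. Hence the left side of \eqref{eq:offcentre} is at least
$$\frac{\omega_{d-1}}{2\omega_d}(1-\delta^2)^{(d-1)/2}\int_{1-\delta}^{1+\delta}\Psi(u)\,du.$$
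Since $\omega_{d-1}/\omega_d\simeq\sqrt d$, the claim follows.

Let $H(\tau)$ be the value of $g$ on the sphere $|x|^2=de^{\delta\tau}$. For $j\in\mathbb Z$, let $c_j$ be the average of $g$ on $B(re_1,r)$, where $2r^2=de^{\delta j}$. Apply \eqref{eq:rad} and the dilated form of \eqref{eq:offcentre} to this ball, and substitute $u=e^{\delta(\tau-j)}$. With $I_j=[j-1,j+\frac12]$ and $j_+=\max(j,0)$, we get
$$\int_{I_j}|H-c_j|\,d\tau\lesssim e^{j_+/2}.$$
Consecutive intervals overlap in length $\frac12$, so $|c_{j+1}-c_j|\lesssim e^{j_+/2}$. Thus
$$\int_{I_j}|H-c_0|\,d\tau\lesssim(1+|j|)e^{j_+/2}.$$
Finally, the variable $\tau$ defined by $|Z|^2=de^{\delta\tau}$ has density
$$\delta\,\frac{(d/2e)^{d/2}}{\Gamma(d/2)}\,e^{-\psi(\tau)}\lesssim e^{-\psi(\tau)},\qquad\psi(\tau)=\frac d2(e^{\delta\tau}-1-\delta\tau)\geq0.$$
For $\tau\geq0$ we have $\psi(\tau)\geq\tau^2/4$. Since $\psi$ is convex, $\psi(0)=0$ and $\psi(-1)\geq1/6$, we have $\psi(\tau)\geq|\tau|/6$ for $\tau\leq-1$. Summing over $j$ gives $\E|g(Z)-c_0|\lesssim1$.

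(ii) Let $W$ be a Brownian motion, and consider the continuous martingale $X_t=\E[f(x+W_{s^2})\mid\mathcal F_t]$, $0\leq t\leq s^2$. Put $A=2s^a[f]_a$. By the strong Markov property, $\E[|X_{s^2}-X_T|\mid\mathcal F_T]\leq A$ for every stopping time $T\leq s^2$. Let $T_0=0$, and let $T_{j+1}$ be the first time after $T_j$ at which $|X_t-X_{T_j}|=2A$. By Doob's inequality, given that $T_j$ occurs, $T_{j+1}$ occurs with probability at most $1/2$. So $\PP(|X_{s^2}-X_0|>2Aj)\leq2^{-j}$ for all $j$, which gives (ii).

(iii) Take $x=0$, $s=1$, and put $m=d-n$. The marginal on $\R^n$ of the uniform probability on $B(0,\sqrt d)$ has density $\omega_m\omega_d^{-1}d^{-n/2}(1-|y|^2/d)_+^{m/2}$ on $|y|\leq\sqrt d$. Its ratio to the Gaussian density is largest at $|y|^2=n$, where it equals
$$\frac{\omega_m}{\omega_d}\Big(\frac{2\pi e}d\Big)^{n/2}\Big(\frac md\Big)^{m/2}\simeq\sqrt{\frac d{m+1}}.\qedhere$$
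\end{proof}

Combining the three parts, with $a=0$ and $n=d$, gives the following.

\begin{Coro}
There is an absolute $c>0$ such that, for every $f\in{\rm BMO}$ and every ball $B$, some number $c_B$ satisfies
$$|\{x\in B:|f(x)-c_B|>\lambda\}|\lesssim\sqrt d\,e^{-c\lambda/\|f\|_{1,0}}|B|\qquad(\lambda>0).$$
\end{Coro}

Replacing $c_B$ by $\av_Bf$ affects only the prefactor. So the John--Nirenberg exponent of \cite[Theorem 4.4]{SZ} is bounded below independently of $d$.

\section{Composition of BMO functions, H\"older functions and Carleson measures}

The right sides of \eqref{eq:bmo} and \eqref{eq:holder} are both given by
$$M_a(d,L)=d^{\frac{2-a}4}\rho_a(\kappa),\qquad\kappa=Ld^{-1/4},\qquad\rho_a(\kappa)=\int_1^{1+\kappa}\tau^{a-1}d\tau.$$
When $\kappa\leq2$ we have $\rho_a(\kappa)\simeq\kappa$, so that $M_a(d,L)\simeq Ld^{(1-a)/4}$.

\subsection{BMO and H\"older functions}
Since $\|f\|_{1,a}\leq\|f\|_{p,a}$, the next theorem contains the upper bounds in \eqref{eq:bmo} and \eqref{eq:holder}.

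\begin{Theo}\label{upper}
If $\phi\in\LL_0(d,L)$, $0\leq a\leq1$ and $1\leq p<\infty$, then
$$\|f\circ\phi\|_{p,a}\lesssim p\,M_a(d,L)\,\|f\|_{1,a}.$$
\end{Theo}

We smooth $f$ at a scale $\sigma$. The smoothed function is controlled by concentration of measure, and the remainder by an integration by parts which uses measure preservation.

\begin{proof}
Let $\|f\|_{1,a}=1$. Truncation does not increase this seminorm, and $f\in L^p_{\rm loc}$ by Lemma \ref{gauss}, so we may assume that $f$ is bounded. By translation and dilation, it suffices to treat $B=B(0,\sqrt d)$. Put $\sigma=d^{-1/4}\max(1,\kappa)\leq L$ and
$$M=L\sigma^{a-1}+\sqrt d\int_0^\sigma\min(Ls,1)\,s^{a-1}ds.$$
Substitute $s=d^{-1/4}\tau$. If $\kappa\leq1$, then $d^{(a-2)/4}M\leq2\kappa$. If $\kappa\geq1$, then
$$d^{(a-2)/4}M=\kappa^a+\int_0^\kappa\min(\kappa\tau,1)\tau^{a-1}d\tau\leq\kappa^a+1+\log\kappa+\rho_a(\kappa).$$
In both cases $M\lesssim M_a(d,L)$. It is therefore enough to find $c\in\R$ and an absolute $\eta>0$ with
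\begin{equation}\label{eq:goal}
\av_B\exp(\eta|f\circ\phi-c|/M)\lesssim1.
\end{equation}

\emph{Step 1: a weight.} Let $w_0$ be the probability density proportional to $\exp(-2\sqrt d\,(|x|-\sqrt d)_+)$. The integral of this exponential is
$$|B|\Big(1+\int_1^\infty d\,r^{d-1}e^{-2d(r-1)}dr\Big)\leq2|B|,$$
so $|B|^{-1}1_B\leq2w_0$. Because $\phi$ preserves measure, the image of $w_0\,dx$ under $\phi$ has density $w=w_0\circ\phi^{-1}$. Hence
\begin{equation}\label{eq:w}
|\nabla w|\leq2L\sqrt d\,w\quad\text{a.e.}
\end{equation}

A vector with density $w_0$ can be written $R\Theta$, where $\Theta$ is uniform on $\partial B$ and $R$ is independent of $\Theta$, with density at most $d\,e^{-d|r-1|/2}$. Let $F$ be $\frac14$-Lipschitz and let $c$ be a median of $F(\Theta)$. L\'evy's concentration inequality on the sphere \cite{Le} states that $\PP(|F(\Theta)-c|>u)\leq C_1e^{-c_1u^2}$, with absolute $C_1,c_1>0$. Also $|F(R\Theta)-F(\Theta)|\leq\sqrt d\,|R-1|/4$. It follows that
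\begin{equation}\label{eq:conc}
\int e^{|F-c|}w_0\lesssim1.
\end{equation}

\emph{Step 2: the smoothed function.} For bounded $h$, differentiating the Gaussian kernel gives
$$\nabla G_sh(x)=s^{-1}\E[h(x+sZ)Z],\qquad\partial_sG_sh(x)=s^{-1}\E[h(x+sZ)(|Z|^2-d)].$$
By Cauchy--Schwarz,
\begin{equation}\label{eq:der}
|\nabla G_sh|\leq\frac{\sd h(x+sZ)}s,\qquad|\partial_sG_sh|\leq\frac{\sqrt{2d}\,\sd h(x+sZ)}s.
\end{equation}
Lemma \ref{gauss} gives $\sd f(x+sZ)\lesssim s^a$. So $(G_\sigma f)\circ\phi$ has Lipschitz constant $\lesssim L\sigma^{a-1}\leq M$. Let $\theta=\pm\eta/M$. If $\eta$ is small enough, \eqref{eq:conc} provides $c$ such that, for both signs,
\begin{equation}\label{eq:smooth}
\int e^{\theta(G_\sigma f-c)}w\lesssim1.
\end{equation}

\emph{Step 3: the small scales.} Let $h=e^{\theta(f-c)}$ and $0<s\leq\sigma$. As $\sigma\leq L$, we have $M\geq\sigma^a$, and so $|\theta|s^a\leq\eta$. Put $\xi=f(x+sZ)-G_sf(x)$. For small $\eta$, Lemma \ref{gauss} gives
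$$\E e^{\theta\xi}\leq2,\qquad\big(\E|e^{\theta\xi}-1|^2\big)^{1/2}\leq|\theta|\big(\E\,\xi^2e^{2|\theta\xi|}\big)^{1/2}\lesssim|\theta|s^a.$$
By Jensen's inequality, $e^{\theta(G_sf-c)}\leq G_sh$. Therefore
\begin{equation}\label{eq:h}
G_\sigma h\leq2e^{\theta(G_\sigma f-c)},\qquad\sd h(x+sZ)\lesssim|\theta|s^aG_sh(x).
\end{equation}
Set $J(s)=\int(G_sh)\,w$. From \eqref{eq:der} and \eqref{eq:h},
$$|J'(s)|\lesssim|\theta|\sqrt d\,s^{a-1}J(s).$$
We also have $\partial_sG_sh=s\Delta G_sh$ and $w\in W^{1,1}$. Integrating by parts and using \eqref{eq:w} as well,
$$|J'(s)|=s\Big|\int\nabla G_sh\cdot\nabla w\Big|\lesssim|\theta|\sqrt d\,Ls^aJ(s).$$
Integrating the smaller of the two bounds gives $|\log J(0^+)-\log J(\sigma)|\lesssim|\theta|M=\eta$. By \eqref{eq:h} and \eqref{eq:smooth}, $J(\sigma)\lesssim1$. Hence
$$\av_B\,e^{\theta(f\circ\phi-c)}\leq2\int hw=2J(0^+)\lesssim1.$$
Adding the estimates for the two signs of $\theta$ proves \eqref{eq:goal}.
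\end{proof}

\subsection{Optimality}
Write $x=(x_0,y,z)\in\R\times\R^k\times\R^m$, where $1\leq k\leq d/2$ and $m=d-1-k$. The next lemma turns a large mean into a large oscillation. A product test function of this shape, with $k=1$, appears in \cite{WZ}.

\begin{Lemm}\label{test}
Let $\lambda\geq1$, and let $g:\R^k\to\R$ satisfy
\begin{equation}\label{eq:test}
[g]_a\lesssim1,\qquad\|G_sg\|_\infty\lesssim\lambda s^{a-1}\quad(s>0).
\end{equation}
Let $\phi$ be a bi-Lipschitz map whose $x_0$-component is $\lambda x_0$ and whose $y$-component $Y(y,z)$ does not depend on $x_0$. Then
$$\|C_\phi\|_{p,a}\gtrsim p^{-1}\,\E|g(Y(Z))|.$$
\end{Lemm}

\begin{proof}
Let $f(x)=\sin(x_0/\lambda)g(y)$. Then
$$\E|f(x+sZ)-\sin(x_0/\lambda)G_sg(y)|\leq2s^a[g]_a+\frac s\lambda|G_sg(y)|\lesssim s^a,$$
so $[f]_a\lesssim1$. Since $f$ depends on $k+1\leq d/2+1$ coordinates, Lemma \ref{gauss}(ii) and (iii) give $\|f\|_{p,a}\lesssim p$. The function $f\circ\phi=\sin(x_0)g(Y)$ is odd in $x_0$, so $0$ is a median for the standard Gaussian measure. By Lemma \ref{gauss}(i),
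$$\|f\circ\phi\|_{p,a}\gtrsim[f\circ\phi]_a\geq\E|\sin Z_0|\ \E|g(Y(Z))|.\qedhere$$
\end{proof}

We next construct a measure-preserving map of bounded distortion which moves $k$ coordinates towards a fine lattice, all at once.

\begin{Lemm}\label{flow}
Let $1\leq k\leq m$, $\ell=\sqrt{k/m}$ and $q(y)=\frac1k\sum_{i=1}^k\cos(y_i/\ell)$. There is a map $\Phi=(\Phi^y,\Phi^z)\in\LL_0(k+m,2)$ of $\R^k\times\R^m$ with $\E\,q(\Phi^y(Z))\geq1/64$.
\end{Lemm}

\begin{proof}
Put $\alpha(z)=\frac1m\sum_j\cos z_j$, and consider the flow
$$\dot y_i=-\ell\,\alpha(z)\sin(y_i/\ell),\qquad\dot z_j=\ell^2q(y)\sin z_j.$$
The divergence is $-k\alpha q+m\ell^2q\alpha=0$. The two diagonal blocks of the Jacobian matrix of the field are diagonal matrices with entries in $[-1,1]$. Since $|\nabla\alpha|\leq m^{-1/2}$ and $|\nabla q|\leq1/(\ell\sqrt k)$, the other two blocks have norms at most
$$\ell\sqrt k\,m^{-1/2}=\ell^2\leq1\qquad\text{and}\qquad\ell^2\sqrt m/(\ell\sqrt k)=1.$$
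So the field is $2$-Lipschitz. Its flow $\Phi$ at time $1/8$ preserves measure and is $e^{1/4}$-bi-Lipschitz.

Along the flow, $\dot q=\alpha\cdot\frac1k\sum_i\sin^2(y_i/\ell)$. As $|\dot y_i|\leq\ell$ and $|\dot z_j|\leq1$, we have $|\ddot q|\leq2$. For a Gaussian starting point, at time $0$,
$$\E q=e^{-1/(2\ell^2)}\geq0,\qquad\E\dot q=e^{-1/2}\,\frac{1-e^{-2/\ell^2}}2\geq\frac14.$$
Taylor's formula gives $\E q\geq\frac1{32}-\frac1{64}$ at time $1/8$.
\end{proof}

\begin{Prop}\label{lower}
There is $\phi\in\LL_0(d,L)$ with $\|C_\phi\|_{p,a}\gtrsim p^{-1}M_a(d,L)$.
\end{Prop}

\begin{proof}
Let $D_\lambda(x_0,y,z)=(\lambda x_0,\lambda^{-1}y,\lambda^{(k-1)/m}z)$, the last entry being absent if $m=0$. Since $m\geq k-1$, this map is $\lambda$-bi-Lipschitz for $\lambda\geq1$, and its determinant is $1$.

\emph{Case 1: $\kappa\leq2$.} If $d<16$, then $M_a(d,L)\lesssim1$ and the identity will do. Otherwise take
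$$\lambda=L/2\in[1,d^{1/4}],\qquad k=\lfloor\lambda^2\sqrt d/4\rfloor,\qquad\phi=D_\lambda\circ({\rm Id}\times\Phi),$$
with $\Phi$ from Lemma \ref{flow}. Here $\lambda^2\sqrt d/8\leq k\leq d/4$ and $d/2\leq m\leq d$. So $\sigma=\ell/\lambda$ satisfies $\sigma\simeq d^{-1/4}$ and $\sigma\sqrt k\leq\lambda$. Let
$$g(y)=\sigma^a\sqrt k\,q(\lambda y)=\frac{\sigma^a}{\sqrt k}\sum_{i=1}^k\cos(y_i/\sigma).$$
By independence, $\sd g(y+sZ)\leq\sigma^a\min(1,s/\sigma)\leq s^a$. Moreover
$$|G_sg|\leq\sigma^a\sqrt k\,e^{-s^2/(2\sigma^2)}\leq\sigma\sqrt k\,s^{a-1}\leq\lambda s^{a-1}.$$
So \eqref{eq:test} holds. Lemmas \ref{test} and \ref{flow} give
$$p\,\|C_\phi\|_{p,a}\gtrsim\sigma^a\sqrt k\simeq Ld^{(1-a)/4}\simeq M_a(d,L).$$

\emph{Case 2: $\kappa\geq2$.} Take $k=\lfloor d/2\rfloor$, $\lambda=L$, $\phi=D_L$, $\sigma=L/\sqrt k$ and
$$g(y)=\sqrt k\int_0^\sigma1_{\{|y|<\tau\sqrt k\}}\,\tau^{a-1}d\tau.$$
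Bounding the Gaussian density by its maximum and using $\omega_k\leq(2\pi e/k)^{k/2}$, we get
\begin{equation}\label{eq:small}
\PP(|y+sZ|<\tau\sqrt k)\leq\min\{1,(\sqrt e\,\tau/s)^k\}\leq(\sqrt e\,\tau/s)^{1-a}.
\end{equation}
Hence $0\leq G_sg\leq\sqrt e\,Ls^{a-1}$.

To bound $[g]_a$, fix $s$ and split the integral defining $g$ at $\tau=s/e$. The part $\tau>s/e$ is an $e\,s^{a-1}$-Lipschitz function of $y$. By the Gaussian Poincar\'e inequality, its standard deviation at $y+sZ$ is at most $e\,s^a$. By \eqref{eq:small}, the part $\tau<s/e$ has mean at most $\sqrt k\,e^{-k/2}s^a/(k+a)\leq s^a$. So \eqref{eq:test} holds.

Finally, $\PP(|Z|<2\sqrt k)\geq3/4$, while $2/L\leq d^{-1/4}$ and $\sigma\geq\kappa d^{-1/4}$. Therefore
$$\E g(Z/L)\geq\frac34\sqrt k\,d^{-a/4}\int_1^\kappa\tau^{a-1}d\tau\gtrsim M_a(d,L),$$
and Lemma \ref{test} applies.
\end{proof}

This completes the proof of \eqref{eq:bmo} and \eqref{eq:holder}.

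\subsection{Maps which do not preserve the measure}

\begin{proof}[Proof of \eqref{eq:general}]
\emph{Upper bound.} Let $\|f\|_{1,0}=1$ and $B=B(0,\sqrt d)$. Then $\phi(B)$ lies in $B'=B(\phi(0),L\sqrt d)$, and the Jacobian of $\phi^{-1}$ is at most $L^d$. By Lemma \ref{gauss}, with $c=G_Lf(\phi(0))$ and an absolute $\eta>0$,
$$\av_B\,e^{\eta|f\circ\phi-c|}\leq L^{2d}\av_{B'}\,e^{\eta|f-c|}\lesssim\sqrt d\,L^{2d}.$$
As $d\log L\geq1$, Jensen's inequality gives $\av_B\exp(\eta|f\circ\phi-c|/(d\log L))\lesssim1$. Thus $\|C_\phi\|_{p,0}\lesssim p\,d\log L$.

\emph{Lower bound.} We let each coordinate gain $\log L$ at its own scale. Put $r=(L-1)/(L+1)$, and consider the Poisson kernel
$$P(t)=\frac{1-r^2}{|1-re^{it}|^2}\in[L^{-1},L].$$
Let $T$ be the inverse of $t\mapsto\int_0^tP$. It is $L$-bi-Lipschitz, and $T(t+2\pi)=T(t)+2\pi$. The smooth periodic function $b=\frac12\log P$ has three properties.
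\begin{itemize}
\item The mean of $e^b=\sqrt P$ is less than $1$, by Cauchy--Schwarz.
\item The mean of $b\circ T$ is that of $bP$. By Poisson's formula it equals $-\frac12\log(1-r^2)=\frac12\log\frac{(L+1)^2}{4L}\simeq\log L$.
\item $[b]_0\lesssim1$. Indeed, up to a constant, $-b$ is the Poisson integral of the fixed BMO function $\log|1-e^{it}|$.
\end{itemize}
We shall also use the maximal inequality for positive supermartingales. If $\xi_i$ are independent and $\E e^{\xi_i}\leq1$, it gives $\PP(\max_{l\geq0}\sum_{i\leq l}\xi_i>u)\leq e^{-u}$, and so
\begin{equation}\label{eq:max}
\E\max_{l\geq0}\sum_{i\leq l}\xi_i\leq1.
\end{equation}

Let $k=\lfloor d/2\rfloor$, let $N$ be a large integer depending on $d$ and $L$, and put
$$g_0(y)=\max_{0\leq l\leq k}\ \sum_{i=1}^lb(N^iy_i).$$
We claim that $[g_0]_0\lesssim1$. Fix $y$ and $s$. Put $\xi_i=b(N^i(y_i+sZ_i))$, and let $j$ be the number of indices $1\leq i\leq k$ with $N^is<\sqrt N$.

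For $i<j$ we have $N^is<N^{-1/2}$, so $\E|\xi_i-\E\xi_i|\leq1/k$ if $N$ is large. If $j\geq1$, then $\E|\xi_j-\E\xi_j|\leq2[b]_0$. Hence $\max_{0\leq l\leq j}\sum_{i\leq l}\xi_i$ is within $O(1)$ of a constant in $L^1$. For $i>j$ we have $N^is\geq\sqrt N$, so $\E e^{\xi_i}\leq1$ if $N$ is large, uniformly in $y$ and $s$. By \eqref{eq:max}, extending the maximum to all $l\leq k$ changes it by at most $1$ in $L^1$. The claim follows.

The function $g_0$ is bounded independently of $N$, and is $2\pi/N$-periodic in each variable. Its mean $\bar g_0$ lies in $[0,1]$ by \eqref{eq:max}. So $g=g_0-\bar g_0$ has mean zero on every cube of a grid of mesh $2\pi/N$. Subtracting from the Gaussian kernel its mean on each cube gives $|G_sg|\leq C(d,L)/(Ns)$. Thus \eqref{eq:test} holds with $a=0$ and $\lambda=1$ when $N$ is large.

Let $\phi(x_0,y,z)=(x_0,Y,z)$, where $Y_i=N^{-i}T(N^iy_i)$. Then $\phi\in\LL(d,L)$, and
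$$\E g(Y(Z))\geq\sum_{i=1}^k\E\,b(T(N^iZ_i))-1\ \xrightarrow[N\to\infty]{}\ \frac k2\log\frac{(L+1)^2}{4L}-1.$$
Lemma \ref{test} gives the lower bound when $d\log L$ exceeds an absolute constant. In the remaining case we use the identity map.
\end{proof}

\subsection{Carleson measures}
As in \cite{BK}, we split the Carleson box according to height. We replace the Whitney covering used there by an average over balls.

\begin{proof}[Proof of the last part of Theorem \ref{main}]
Let $B$ have radius $r$, and put $\varepsilon=r/(dL)$. By measure preservation,
$$\mu_{\beta^\phi}((0,r]\times B)\leq\mu_\beta((0,\varepsilon]\times\phi(B))+\log(dL)\|\beta\|_\infty^2|B|.$$
The $\varepsilon$-neighbourhood $\Omega$ of $\phi(B)$ lies in $\phi((1+1/d)B)$, so $|\Omega|\leq e|B|$. By Fubini's theorem,
$$\mu_\beta((0,\varepsilon]\times\phi(B))\leq\int_\Omega\frac{\mu_\beta((0,\varepsilon]\times B(x,\varepsilon))}{|B(x,\varepsilon)|}\,dx\leq e|B|\,\|\mu_\beta\|_\CC.$$
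This proves \eqref{eq:carl}. For the lower bound we give two examples with $|\beta|\leq1$ and $\|\mu_\beta\|_\CC\lesssim1$.

First let $\phi={\rm diag}(L^{-1},L,1,\dots,1)$, and let $\beta$ be the indicator of
$$\{\sqrt d/L\leq t\leq\sqrt d,\ |x_1|\leq2/L\}.$$
Only balls of radius $r\geq\sqrt d/L$ contribute to $\|\mu_\beta\|_\CC$. By Lemma \ref{gauss}(iii), the slab $|x_1|\leq2/L$ fills a proportion $\lesssim\sqrt d/(Lr)$ of such a ball. So $\|\mu_\beta\|_\CC\lesssim\sup_{u\geq1}u^{-1}\log u\lesssim1$. The preimage of the slab is $\{|x_1|\leq2\}$, which fills at least $3/4$ of $B(0,\sqrt d)$ by Chebyshev's inequality. Hence $\|\mu_{\beta^\phi}\|_\CC\geq\frac34\log L$.

It remains to obtain $\log d$ for large $d$. Take $\Phi$, $q$ and $\ell\simeq d^{-1/4}$ from Lemma \ref{flow}, with $k=\lfloor\sqrt d\rfloor$ and $m=d-k$. Put
$$E=\{(y,z):q(y)\geq1/128\},\qquad\beta=1_{[4\ell\sqrt d,\ \sqrt d/2]}(t)\,1_E(x).$$
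For $s\geq4\ell$, the variable $q(y+sZ)$ has mean at most $e^{-8}<1/256$ and variance at most $1/k$. So $G_s1_E\lesssim1/k$. By Lemma \ref{gauss}(iii), $\|\mu_\beta\|_\CC\lesssim k^{-1}\log d\lesssim1$.

On the other hand, $q\leq1$ and Lemma \ref{flow} give $\PP(\Phi(Z)\in E)\geq1/128$. Write $Z=RU$ as in the proof of Lemma \ref{gauss}. Since $\PP(R<\sqrt d/2)\to0$ as $d\to\infty$, the set $\Phi^{-1}(E)$ fills at least $1/256$ of some ball of radius at least $\sqrt d/2$. Thus
$$\|\mu_{\beta^\Phi}\|_\CC\geq\frac1{256}\log\frac1{8\ell}\gtrsim\log d.\qedhere$$
\end{proof}

\section{Application to the transport equation}

Let $v\in L^1_{\rm loc}(\R^+;{\rm Lip}(\R^d))$ be a vector field with flow $\phi_t$, and put $V(t)=\int_0^t\|\nabla v(s)\|_\infty ds$, where $\nabla v$ is measured in the operator norm. The Lagrangian solution of
$$\partial_tu+v\cdot\nabla u=0,\qquad u|_{t=0}=u_0,$$
is $u(t)=u_0\circ\phi_t^{-1}$.

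\begin{Theo}
Let $1\leq p<\infty$, $0\leq a\leq1$ and $t\geq0$.
\begin{enumerate}
\item For every such $v$,
$$\|u(t)\|_{p,0}\lesssim p\,d\,(1+V(t))\,\|u_0\|_{1,0}.$$
\item If ${\rm div}\,v=0$, then
$$\|u(t)\|_{p,a}\lesssim p\,M_a(d,2e^{V(t)})\,\|u_0\|_{1,a}.$$
For every $d\geq2$, every $a$ and every prescribed value $V(t)\geq1$, this is optimal up to a factor depending only on $p$.
\end{enumerate}
\end{Theo}

\begin{proof}
By Gronwall's lemma, $\phi_t^{-1}\in\LL(d,2e^{V(t)})$, and this map preserves measure if ${\rm div}\,v=0$. The estimates follow from the proof of \eqref{eq:general} and from Theorem \ref{upper}.

For the optimality, take $L=e^{V(t)}$ in Proposition \ref{lower}. The map $D_\lambda$ is generated by a linear divergence-free field with $V=\log\lambda$. The map $\Phi$ is generated by a divergence-free field with $V\leq1/4<\log2$. So each map in that proposition is generated by a divergence-free field with $V\leq\log L$, and by time reversal so is its inverse. Finally, $M_a(d,2L)\leq2M_a(d,L)$ by concavity of $\rho_a$.
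\end{proof}

\end{document}
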